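\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CalP}{\mathcal{P}}
\newcommand{\CalE}{\mathcal{E}}
\newcommand{\CalV}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\df}{def}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal error estimates for Delone dynamical systems]
{Optimal error estimates in the ergodic theorem for Delone dynamical systems
and the integrated density of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal error in the ergodic theorem for almost additive Banach
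space valued functions, up to one logarithmic factor, for every Delone dynamical
system of finite local complexity. For Penrose tilings and regions of width $L$ its
exact order is $L^{-1}\log L$. For typical cut and project sets in $\RR^d$ with
$n$-dimensional internal space its exact exponent is $\min\{1,d/n\}$. The upper
bounds carry over to the integrated density of states, uniformly in the energy.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the speed of convergence of ergodic averages over Delone
dynamical systems, and the speed at which eigenvalue counting functions approach the
integrated density of states.

Delone dynamical systems are the standard models of quasicrystals \cite{BG}. The
integrated density of states of a finite range operator on such a system may have
jumps \cite{KLS,DEFM}, so its uniform approximation does not follow from weak
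convergence. Lenz and Stollmann \cite{LS}, building on work of Geerse and Hof
\cite{GH}, obtained uniform approximation from an ergodic theorem: on a strictly
ergodic system, the averages of every almost additive function with values in a
Banach space converge along van Hove sequences. Their theorem gives no rate.

This ergodic theorem has since been extended to colourings of $\ZZ^d$ \cite{LMV}, to
amenable groups \cite{LSV,PS,Po1,BI} and to hyperfinite graph sequences \cite{Po2}.
The result closest to ours is the error estimate of Lenz, M\"uller and Veseli\'c
\cite[Corollary 1]{LMV}. For a cube of side $L$ and a function which is additive up to
surface terms, it bounds the error by a multiple of
\begin{equation}\label{old}
\frac1M+\frac ML+\sum_{P}\bigl|\text{frequency of $P$ in the cube}
-\text{limiting frequency of $P$}\bigr| ,
\end{equation}
where $P$ runs through the patterns of one freely chosen size $M$. This expression is
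never smaller than $L^{-1/2}$, however well the frequencies behave. The same geometric
error $L^{-1/2}$ occurs in recent work of K\"amper, Schumacher, Schwarzenberger and
Veseli\'c on random potentials \cite{KSSV}, where it is singled out as the bottleneck
of the method. Some power rate is known for real valued functions on boxes in linearly
repetitive sets \cite{LP}. Finer estimates are available for counting tiles or patches
in special systems \cite{ACG,HJKW,KL}.

Our aim is to find the true size of the error. We introduce a discrepancy $\Delta_s$
for the patches of radius $s$. Up to surface terms, the optimal error lies between the
largest $\Delta_s$ and the sum of the $\Delta_s$ over dyadic $s$ (Theorem \ref{main}).
The upper bound covers all almost additive functions of \cite{LS}, and neither
minimality nor aperiodicity is needed. For cut and project sets we obtain explicit
rates, with the exact exponent for almost every lattice (Theorem \ref{model}). In
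dimension $d\ge2$ no system, not even a crystal, admits a rate better than
$L^{-1}\log L$ for all shapes (Theorem \ref{log}), and the Penrose and Ammann--Beenker
systems attain this rate. Their integrated density of states is therefore approximated
at surface order, up to a logarithm (Theorem \ref{ids}).

The proof has two main steps. First, we correct an almost additive function so that its
failure to be additive depends only on the interfaces between the pieces, and not on
their outer boundaries. This step is related to the graph distance of Elek \cite{El}
and its use in \cite{Po2}. Then we expand the corrected function over all dyadic scales
at once. Averaging over shifted grids is taken from \cite{LMV}. Hierarchical expansions
are familiar for substitution tilings \cite{GH,ACG} and for transport distances
\cite{FG}. We also use a form of Gustin's boxing inequality \cite{Gu}, Poisson
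summation as in \cite{KL}, and a smoothed version of the Hadwiger--Glur invariants
\cite{HG}.

Section \ref{Setting} contains the notation and the results, and Section
\ref{Decomposing} the decompositions. Theorems \ref{main}--\ref{ids} are proved in
Sections \ref{Ergodic}--\ref{Density}, in this order.

\section{Setting and results}\label{Setting}

We write $B(x,s)$ for closed Euclidean balls, $|Q|$ for Lebesgue measure and $Z^h$ for
the closed $h$-neighbourhood of $Z$. Cubes are half open and parallel to the axes.
Throughout, $\Omega$ is a Delone dynamical system in $\RR^d$ of finite local complexity.
Thus $\Omega$ is a closed, translation invariant family of subsets of $\RR^d$ with the
following properties. There are $r>0$ and $R\ge1$ such that each $\omega\in\Omega$ is
$2r$-separated and meets every ball of radius $R$. For each $s$, the set $\CalP_s$ of
\emph{patches}
$$p_s(\omega,x)=(\omega-x)\cap B(0,s),\qquad x\in\omega\in\Omega,$$
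is finite. Unless stated otherwise, $c$ and $C$ denote positive constants depending
only on $d,r,R$.

For bounded measurable $Q$, the \emph{pattern} $\omega\wedge Q$ is the pair
$(\omega\cap Q,Q)$. The set of translation classes of patterns is $\CalP(\Omega)$, and
we do not distinguish a pattern from its class in the notation. The \emph{surface} and
the \emph{width} of $Q\ne\emptyset$ are
$$\sigma(Q)=|(\partial Q)^1|,\qquad L(Q)=|Q|/\sigma(Q).$$
For $P=\omega\wedge Q$ we put $|P|=|Q|$ and $\sigma(P)=\sigma(Q)$. The width of a large
cube is comparable to its side. Covering $\partial Q$ by unit balls, and splitting $t$
into steps of length at most one, gives
\begin{equation}\label{elem}
|(\partial Q)^h|+\sharp(\omega\cap(\partial Q)^h)\le Ch^d\sigma(Q),\qquad
|Q\triangle(Q+t)|\le C(1+\|t\|)\sigma(Q)
\end{equation}
for $h\ge1$ and $t\in\RR^d$. In particular $\sharp(\omega\cap Q)\le C(|Q|+\sigma(Q))$,
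and $(Q_n)$ is a van Hove sequence if and only if $L(Q_n)\to\infty$.

\begin{definition}[\cite{LS}]
A function $F$ from $\CalP(\Omega)$ to a Banach space is \emph{almost additive} if
there are $D>0$ and $b:\CalP(\Omega)\to[0,\infty)$ such that
\begin{itemize}
\item[(A1)] $\|F(\oplus_iP_i)-\sum_iF(P_i)\|\le\sum_ib(P_i)$,
\item[(A2)] $\|F(P)\|\le D|P|+b(P)$,
\item[(A3)] $b(P_1)\le b(P_1\oplus P_2)+b(P_2)$,
\item[(A4)] $b(P_n)/|P_n|\to0$ along every van Hove sequence.
\end{itemize}
Here $\oplus$ denotes a finite union with disjoint supports, and $F(\emptyset)=0$. We
call $F$ \emph{normalized} if one can take $D=1$ and $b=\sigma$.
\end{definition}

In \cite{LS} the supports $Q_i$ may overlap along their boundaries. This makes no
difference here. Our upper bounds use only disjoint supports. Conversely, passing to
the sets $Q_i\setminus\bigcup_{j<i}Q_j$ shows that a normalized function satisfies (A1)
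in the wider sense with $b=5\sigma$.

Let $n_s(p;\omega,Q)$ be the number of $x\in\omega\cap Q$ with $p_s(\omega,x)=p$. We fix
a van Hove sequence $P_n=\omega_n\wedge Q_n$, the \emph{reference sequence}, along which
all frequencies
$$f_s(p)=\lim_{n\to\infty}n_s(p;\omega_n,Q_n)/|Q_n|$$
exist. A diagonal argument always provides one. If $\Omega$ is uniquely ergodic, every
van Hove sequence will do, and $f_s$ does not depend on the choice
\cite[Section 2]{LS}.

We compare two patches by the cost of cutting out the places where they differ. For
bounded $Z\subset\RR^d$ put
$$\cp Z=\inf\Bigl\{\sum_it_i^{d-1}:\ Z\subset\bigcup_iB(x_i,t_i),\ t_i\ge1\Bigr\},
\qquad\cp\emptyset=0 .$$

\begin{definition}
Let $s\ge1$. A function $g:\CalP_s\to\RR$ is \emph{$s$-admissible} if
$$|g(p)|\le s^{-1}\quad\text{and}\quad|g(p)-g(p')|\le s^{-d}\cp(p\triangle p')$$
for all $p,p'\in\CalP_s$. The \emph{discrepancy at scale $s$} is
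$$\Delta_s(\omega,Q)=\sup_{g\ s\text{-admissible}}\
\Bigl|\sum_{p\in\CalP_s}g(p)\bigl(n_s(p;\omega,Q)-|Q|f_s(p)\bigr)\Bigr| .$$
\end{definition}

This is the value of a finite linear program. Clearly
\begin{equation}\label{tv}
\Delta_s(\omega,Q)\le\frac1s\sum_{p\in\CalP_s}\bigl|n_s(p;\omega,Q)-|Q|f_s(p)\bigr| .
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
{\rm(a)} For every almost additive $F$ the limit $\overline F=\lim_nF(P_n)/|P_n|$
exists. Suppose that $b(P)\le K\sigma(P)+\varepsilon|P|$ for all $P$, where
$\varepsilon\ge0$ and $K\ge\max\{D,\varepsilon\}$. Then, for all $\omega\in\Omega$ and
all $Q$ with $L(Q)\ge1$,
$$\bigl\|F(\omega\wedge Q)-|Q|\overline F\bigr\|\le
CK\sum_{1\le2^j\le L(Q)}\bigl(\Delta_{2^j}(\omega,Q)+\sigma(Q)\bigr)+C\varepsilon|Q| .$$
{\rm(b)} For all $\omega$, $Q$ and $s\ge1$ there is a real valued normalized $F$ with
$$\bigl|F(\omega\wedge Q)-|Q|\overline F\bigr|\ge
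c\bigl(\Delta_s(\omega,Q)+\sigma(Q)\bigr).$$
\end{theorem}

By Lemma \ref{errorfunction} below, every almost additive function admits a suitable
$K$ for each $\varepsilon>0$. Define the \emph{optimal error}
$$\CalE(\omega,Q)=\sup\bigl\{\|F(\omega\wedge Q)-|Q|\overline F\|:
F\text{ normalized}\bigr\}.$$

\begin{coro}\label{twosided}
Let $\Delta^*=\sigma(Q)+\sup_{s\ge1}\Delta_s(\omega,Q)$. If $L(Q)\ge2$, then
$$c\,\Delta^*\le\CalE(\omega,Q)\le C\,\Delta^*\log L(Q).$$
\end{coro}

\begin{remark}
(a) The first assertion of Theorem \ref{main} contains the convergence statement of
\cite[Theorem 1]{LS}, for every uniquely ergodic system.

(b) Even the crude bound \eqref{tv} improves on \eqref{old}. Put $L=L(Q)$, and suppose
that the sum in \eqref{tv} is $O(|Q|(s/L)^\alpha)$ for $1\le s\le L$, with
$0<\alpha\le1$. Then \eqref{old} yields the rate $L^{-\alpha/(1+\alpha)}$. Theorem
\ref{main} yields $L^{-\alpha}$ if $\alpha<1$, and $L^{-1}\log L$ if $\alpha=1$.
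\end{remark}

We turn to cut and project sets; see \cite[Chapter 7]{BG} for background. Let
$\Gamma\subset\RR^d\times\RR^n$ be a lattice with dual lattice $\Gamma^*$. Let
$z_1,\dots,z_m\in\RR^{d+n}$, and let $W_1,\dots,W_m\subset\RR^n$ be compact windows with
nonempty interior. For $\theta\in\RR^{d+n}/\Gamma$ put
$$\omega_\theta=\bigcup_{j=1}^m\{x\in\RR^d:\ (x,y)\in\theta+z_j+\Gamma
\text{ for some }y\in W_j\}.$$
Call $\theta$ \emph{generic} if, for every $j$, the set $\theta+z_j+\Gamma$ misses
$\RR^d\times\partial W_j$. Let $\Omega$ be the closure of the family of all
$\omega_\theta$ with generic $\theta$. We call $\Omega$ a \emph{model system of type
$(\kappa,\tau)$}, where $0<\kappa\le1$ and $\tau>0$, if there are $C_0,c_0>0$ with
\begin{equation}\label{type}
\begin{gathered}
|(\partial W_j)^h|\le C_0h^\kappa\quad\text{for }0<h\le2\text{ and all }j,\\
\|\xi\|\ge c_0(1+\|\eta\|)^{-\tau}\quad\text{for all }(\xi,\eta)\in\Gamma^*\setminus\{0\}.
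\end{gathered}
\end{equation}
Such a system is uniquely ergodic and of finite local complexity, and each of its
patterns occurs in some $\omega_\theta$ with generic $\theta$.

Convex windows have $\kappa=1$. The Fibonacci chain and the vertex sets of the rhombic
Penrose and the Ammann--Beenker tilings are of type $(1,1)$. Indeed, their windows are
convex, and $\Gamma^*$ is the Minkowski embedding of a fractional ideal in a number
field. The norms of its nonzero elements are bounded away from zero, and hence so is
$\|\xi\|\,\|\eta\|$.

\begin{theorem}\label{model}
{\rm(a)} Let $\Omega$ be a model system of type $(\kappa,\tau)$. There is $C_\Omega$
such that, for all $\omega\in\Omega$ and all $Q$ with $L=L(Q)\ge2$,
$$\frac{\CalE(\omega,Q)}{|Q|}\le C_\Omega\begin{cases}
L^{-1}\log L&\text{if }\tau\le\kappa,\\ L^{-\kappa/\tau}&\text{if }\tau>\kappa.
\end{cases}$$
{\rm(b)} Let $m=1$ and let the window be a convex polytope. For almost every lattice
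$\Gamma$ of covolume one, uniformly in $\omega\in\Omega$,
$$L^{-d}\,\CalE(\omega,[0,L)^d)=L^{-\min\{1,d/n\}+o(1)}\qquad(L\to\infty).$$
\end{theorem}

The logarithms in these results cannot be removed.

\begin{theorem}\label{log}
Let $d\ge2$, let $\Omega$ be arbitrary, and let
$S=\{x:x_i\ge0,\ \sum_ix_i\le1\}$. There is a real valued normalized $F$ with
$\overline F=0$ such that $|F(\omega\wedge\lambda S)|\ge c\lambda^{d-1}\log\lambda$ for
all $\omega$ and all large $\lambda$.
\end{theorem}

For the translates of $\ZZ^d$ there is only one patch of each radius, so
$\Delta^*\le C\sigma(Q)$. Hence the logarithm in Corollary \ref{twosided} is needed.
Combining Theorems \ref{model} and \ref{log} gives an exact order.

\begin{coro}
Let $\Omega$ be a model system with $d\ge2$ and $\tau\le\kappa$, for instance the
Penrose or the Ammann--Beenker system. For large $L$, the supremum of
$\CalE(\omega,Q)/|Q|$ over all $\omega$ and all $Q$ of width at least $L$ lies between
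two positive multiples of $L^{-1}\log L$.
\end{coro}

Finally, let $A=(A_\omega)$ be a selfadjoint \emph{operator of finite range} $a\ge1$.
This means that $A_\omega$ is selfadjoint on $\ell^2(\omega)$, that $A_\omega(x,y)=0$
for $\|x-y\|\ge a$, and that $A_\omega(x,y)$ is determined by $y-x$ and the patches
$p_a(\omega,x)$, $p_a(\omega,y)$. Let $n(A_\omega,Q)(E)$ be the number of eigenvalues
not exceeding $E$ of the restriction of $A_\omega$ to $\ell^2(\omega\cap Q)$.

\begin{theorem}\label{ids}
The integrated density of states $N^A=\lim_nn(A_{\omega_n},Q_n)/|Q_n|$ exists in the
supremum norm, and
$$\bigl\|n(A_\omega,Q)-|Q|N^A\bigr\|_\infty\le Ca^d\,\CalE(\omega,Q)$$
for all $\omega$ and $Q$. In particular, for the Fibonacci, Penrose and
Ammann--Beenker systems and $L(Q)\ge2$,
$$\sup_{\omega\in\Omega}\ \sup_{E\in\RR}\Bigl|\frac{n(A_\omega,Q)(E)}{|Q|}-N^A(E)\Bigr|
\le C_\Omega\,a^d\,\frac{\log L(Q)}{L(Q)} .$$
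\end{theorem}

\begin{remark}
The last estimate is optimal up to the logarithm, for every $A$. To see this, let $Q$
be a cube of large side $L$, and remove from it the points of $\omega$ within distance
$4R$ of $\partial Q$. The volume is unchanged and the width remains comparable to $L$,
but the counting function drops by at least $cL^{d-1}$ for large $E$. The stronger
lower bounds in Theorems \ref{main}--\ref{log} concern general almost additive
functions. We do not claim them for eigenvalue counting functions.
\end{remark}

\section{Decomposing patterns}\label{Decomposing}

In this section we prepare the proof of Theorem \ref{main}. The main results are
Proposition \ref{interface}, which removes outer boundaries from the error term, and
Proposition \ref{expansion}, which gives the expansion over scales. We start by
comparing a general error function with $\sigma$.

\begin{lemma}\label{errorfunction}
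Let $b$ satisfy {\rm(A3)} and {\rm(A4)}. For each $\varepsilon>0$ there is $K$ with
$b(P)\le K\sigma(P)+\varepsilon|P|$ for all $P$.
\end{lemma}

\begin{proof}
By (A4) there is $\delta>0$ such that $b(P)\le\varepsilon|P|$ whenever
$\sigma(P)\le\delta|P|$. Given $P=\omega\wedge Q$, take a cube $Q'$ disjoint from $Q$
with $|Q'|=M\sigma(Q)$. Since $\sigma(Q)\ge|B(0,1)|$, we can fix $M=M(\delta,d)$ so that
$\sigma(Q)+\sigma(Q')\le\delta|Q'|$. Then (A3) gives
$$b(P)\le b(\omega\wedge(Q\cup Q'))+b(\omega\wedge Q')\le
\varepsilon|Q|+2M\varepsilon\,\sigma(Q).\qedhere$$
\end{proof}

Let $J$ be a cube of side $\ell\ge1$. A ball of radius $t\ge1$ meets $J$ in volume at
most $C\ell t^{d-1}$, and in at most $C\ell t^{d-1}$ points of $\omega$. Hence
\begin{equation}\label{volcap}
|Z\cap J|+\sharp(\omega\cap Z\cap J)\le C\ell\cp Z
\end{equation}
for bounded measurable $Z$. Next we prove the form of the boxing inequality \cite{Gu}
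that we need. Put $\sigma(Q;J)=|(\partial Q)^1\cap J|$.

\begin{lemma}\label{boxing}
For every cube $J$ of side at least one,
$$\min\{\cp(J\cap Q),\cp(J\setminus Q)\}\le C\sigma(Q;J).$$
\end{lemma}

\begin{proof}
Subdivide $J$ dyadically into cells of diameter in $(\frac12,1]$. Let $N$ be the number
of \emph{boundary cells}, those whose closure meets $\partial Q$. Then
$N\le C\sigma(Q;J)$. Every other cell lies in $Q$ or in its complement. One of these two
families, call it $I$, contains at most half of all cells. The boundary cells can be
covered by $N$ unit balls, so it suffices to show $\cp(\bigcup I)\le CN$.

For each cell of $I$ take its smallest dyadic ancestor in which $I$ has density at most
$\frac12$. This density exceeds $2^{-d-1}$. The maximal ones among these ancestors are
disjoint and cover $I$. Consider one of them, consisting of $m^d$ cells. Within it, join
each cell of $I$ to each cell outside $I$ by the path which adjusts the coordinates one
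after another. There are at least $cm^{2d}$ such paths, and each face is crossed by at
most $m^{d+1}$ of them. So at least $cm^{d-1}$ faces separate a cell of $I$ from a cell
outside $I$. The latter cell is necessarily a boundary cell. Thus our ancestor contains
at least $cm^{d-1}$ boundary cells, and it lies in a ball of radius $m$. Summing over the
maximal ancestors finishes the proof.
\end{proof}

It is convenient to pass from patterns to finite point sets. We give each $x\in\omega$
the \emph{label} $p_{2R}(\omega,x)$. An \emph{edge} is a pair of distinct points of
$\omega$ at distance at most $2R$. Each point lies in at most $C$ edges. A
\emph{cluster} is a finite subset $X$ of some $\omega\in\Omega$, together with its
labels, and $[X]$ is its translation class. For disjoint $X,Y\subset\omega$ let $e(X,Y)$
be the number of edges joining $X$ to $Y$. The number $\per X=e(X,\omega\setminus X)$
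depends only on $[X]$, because the labels record all neighbours.

\begin{prop}\label{interface}
Let $F$ be real valued and satisfy {\rm(A1)} and {\rm(A2)} with $D=1$ and
$b(P)=\sigma(P)+\varepsilon|P|$, where $0\le\varepsilon\le1$. Then there is a real
function $G$ on classes of clusters with $G(\emptyset)=0$ and
\begin{gather}
|G(X\sqcup Y)-G(X)-G(Y)|\le Ce(X,Y),\qquad|G(\{x\})|\le C,\label{G1}\\
|F(\omega\wedge Q)-G(\omega\cap Q)|\le C(\sigma(Q)+\varepsilon|Q|).\label{G2}
\end{gather}
\end{prop}

\begin{proof}
\emph{Step 1: Passing to clusters.} Partition $\RR^d$ into the Voronoi cells $V(x)$,
$x\in\omega$, breaking ties lexicographically. Then $V(x)\subset B(x,R)$, and $V(x)-x$ is
determined by the label of $x$. With $V(X)=\bigcup_{x\in X}V(x)$, the number
$\Phi(X)=F(\omega\wedge V(X))$ therefore depends only on $[X]$. Each point of
$\partial V(X)$ is within distance $R$ of a point of $X$ having a neighbour outside $X$.
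So $\sigma(V(X))\le C\per X$. Putting $w(X)=\per X+\varepsilon\,\sharp X$, we obtain
\begin{equation}\label{Phi}
\Bigl|\Phi\Bigl(\bigsqcup_iX_i\Bigr)-\sum_i\Phi(X_i)\Bigr|\le C\sum_iw(X_i),\qquad
|\Phi(\{x\})|\le C .
\end{equation}
Let $Q'=V(\omega\cap Q)$. By \eqref{elem} we have $\per(\omega\cap Q)\le C\sigma(Q)$. So
the sets $Q\cap Q'$, $Q\setminus Q'$ and $Q'\setminus Q$ have surface at most
$C\sigma(Q)$. The last two lie in $(\partial Q)^R$. Hence (A1) and (A2) give \eqref{G2}
with $\Phi$ in place of $G$. It remains to find $G$ with \eqref{G1} and
$|G-\Phi|\le Cw$.

\emph{Step 2: Two seminorms.} Let $\CalV$ be the real vector space with the classes of
nonempty clusters as a basis, and extend $\Phi$ linearly. The \emph{relations} are the
vectors $[X\sqcup Y]-[X]-[Y]$, of cost $e(X,Y)$, and the vectors $[\{x\}]$, of cost one.
They span $\CalV$. For $v=\sum v_X[X]$ put
$$\|v\|_1=\inf\Bigl\{\sum_j|\lambda_j|\operatorname{cost}(\rho_j):
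v=\sum_j\lambda_j\rho_j\Bigr\},\qquad\|v\|_2=\sum|v_X|\,w(X),$$
where the $\rho_j$ are relations. We claim that
\begin{equation}\label{claim}
|\Phi(v)|\le C(\|v\|_1+\|v\|_2).
\end{equation}
Granting this, the Hahn--Banach theorem extends the functional $(v,v)\mapsto\Phi(v)$ to
a functional $\Lambda$ on $\CalV\times\CalV$ with
$|\Lambda(v,v')|\le C(\|v\|_1+\|v'\|_2)$. Then $G(v)=\Lambda(v,0)$ has the required
properties, since $\Phi(v)-G(v)=\Lambda(0,v)$.

\emph{Step 3: Proof of \eqref{claim}.} Let $v=\sum_j\lambda_j\rho_j$ and
$N=\sum_j|\lambda_j|\operatorname{cost}(\rho_j)$. We must show
$|\Phi(v)|\le C(N+\|v\|_2)$. Both sides are continuous and homogeneous in $(\lambda_j)$.
So we may take the $\lambda_j$ to be integers and, repeating relations, to be $\pm1$.
Split $v=v_+-v_-$ and $\lambda_j\rho_j=I_j-O_j$ into positive and negative parts. Then
$$v_++\sum_jO_j=v_-+\sum_jI_j .$$
View both sides as finite families of separate clusters, and match each cluster on the
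left with a cluster of the same class on the right.

We now follow a point of $v_+$. The matching carries it to a point on the right. If that
point lies in $I_j$ for a relation of the first kind, we pass to the same point of $O_j$
and continue. Otherwise we stop. These steps are injective and never lead into $v_+$. So
the paths are finite and disjoint. Each ends in $v_-$ or in a relation of the second
kind. In the latter case we call the starting point \emph{exceptional}. Points of $v_-$
are followed backwards in the same way. This yields a label preserving bijection between
the nonexceptional points of $v_+$ and those of $v_-$. There are at most $N$ exceptional
points.

Next follow both ends of an edge inside a cluster of $v_+$. They remain in a common
cluster, with the same difference vector, until they reach $v_-$ or are separated. They
can be separated only at a relation with $I_j=[X\sqcup Y]$ and $O_j=[X]+[Y]$, as one of
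the $e(X,Y)$ edges joining $X$ to $Y$. In that case we call the edge \emph{broken}.
Broken edges of $v_-$ are defined by going backwards. Since the paths are disjoint, at
most $N$ edges are broken altogether. All edges at an exceptional point are broken, and
the unbroken edges of $v_+$ and $v_-$ correspond bijectively.

Decompose each cluster of $v_\pm$ into the connected components of its unbroken edges.
The exceptional points are singleton components. The other components of $v_+$ and $v_-$
are paired off. Paired components have the same class, because labels and difference
vectors along unbroken edges are preserved. Their values under $\Phi$ therefore cancel.
The sum of $w$ over all components is at most $\|v\|_2+2N$. Now \eqref{Phi} gives
$|\Phi(v)|\le C(\|v\|_2+2N)+CN$.
\end{proof}

For the rest of this section let $G$ satisfy \eqref{G1}. By induction, the additivity
defect of $G$ for any partition of a cluster is at most $C$ times the number of edges
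joining different parts. In particular $|G(X)|\le C\sharp X$. Splitting off the common
part of two clusters gives
\begin{equation}\label{hamming}
|G(X)-G(X')|\le C\,\sharp(X\triangle X'),
\end{equation}
where points with different labels count as different.

Let $k_0$ be the least integer with $2^{k_0}\ge4R$, and put $J_k=[0,2^k)^d$. For
$k\ge k_0$, a cube $J$ of side $2^k$ contains between $c2^{kd}$ and $C2^{kd}$ points of
$\omega$. For such a cube and $X\subset\omega$ define
$$\df(X,J)=G(X\cap J)-\sum_{J'}G(X\cap J'),$$
where $J'$ runs through the $2^d$ dyadic children of $J$. For $k=k_0$ the sum is omitted.

\begin{lemma}\label{stable}
We have $|\df(X,J)|\le C2^{k(d-1)}$. If $X\subset\omega$ and $X'\subset\omega'$ agree,
with their labels, on $J\setminus Z$, then
$$|\df(X,J)-\df(X',J)|\le C\cp Z .$$
\end{lemma}

\begin{proof}
For $k=k_0$ both claims follow from $|G(X\cap J)|\le C$, since $\cp Z\ge1$ for
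$Z\ne\emptyset$. Let $k>k_0$. Then $|\df(X,J)|$ is at most $C$ times the number of edges
in $X\cap J$ which cross one of the $d$ bisecting hyperplanes. This gives the first
claim.

Cover $Z$ by balls of radii $t_i\ge1$, with union $U$. Put $X_1=(X\cap J)\setminus U$ and
$X_2=X\cap J\cap U$. Applying \eqref{G1} in $J$ and in its children, we get
$$|\df(X,J)-\df(X_1,J)|\le Ce(X_1,X_2)+|\df(X_2,J)|\le C\sum_it_i^{d-1}.$$
Indeed, at most $Ct^{d-1}$ edges leave a ball of radius $t\ge1$, and at most $Ct^{d-1}$
edges meeting the ball cross a given hyperplane. The same estimate holds for $X'$, with
the same cluster $X_1$.
\end{proof}

We distribute the defect of each cube equally among its points. For $x\in\omega$ let
$$g_k(\omega,x)=2^{-kd}\int_{\{t:\,x\in t+J_k\}}
\frac{\df(\omega,t+J_k)}{\sharp(\omega\cap(t+J_k))}\,dt .$$
All integrands of this kind are piecewise constant in $t$.

\begin{prop}\label{expansion}
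For $N\ge k_0$, each of the sums
$$\sum_{k=k_0}^N\ \sum_{x\in\omega\cap Q}g_k(\omega,x)\qquad\text{and}\qquad
\sum_{k=k_0}^N2^{-kd}\int_Q\df(\omega,t+J_k)\,dt$$
differs from $G(\omega\cap Q)$ by at most $C(N\sigma(Q)+2^{-N}|Q|)$.
\end{prop}

\begin{proof}
Put $X=\omega\cap Q$. By telescoping,
$$\sum_{k=k_0}^N2^{-kd}\int_{\RR^d}\df(X,t+J_k)\,dt
=2^{-Nd}\int_{\RR^d}G(X\cap(t+J_N))\,dt .$$
The right hand side is the mean of $\sum_JG(X\cap J)$, where $J$ runs through a uniformly
shifted grid of mesh $2^N$. Such a grid separates the ends of a given edge with
probability at most $C2^{-N}$. So this mean differs from $G(X)$ by at most
$C2^{-N}\sharp X$.

Let $J=t+J_k$, and let $\lambda(t)$ denote either $\sharp(X\cap J)/\sharp(\omega\cap J)$
or $|Q\cap J|/|J|$. By \eqref{volcap},
$$\lambda(t)\le C2^{k(1-d)}\cp(J\cap Q),\qquad
1-\lambda(t)\le C2^{k(1-d)}\cp(J\setminus Q).$$
Apply Lemma \ref{stable} to the pairs $X,\emptyset$ and $X,\omega$. Together with Lemma
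\ref{boxing}, this yields
$$|\df(X,J)-\lambda(t)\df(\omega,J)|\le C\min\{\cp(J\cap Q),\cp(J\setminus Q)\}
\le C\sigma(Q;J).$$
Moreover, $2^{-kd}\int\sigma(Q;t+J_k)\,dt=\sigma(Q)$. So we may replace $\df(X,t+J_k)$ by
$\lambda(t)\df(\omega,t+J_k)$, at a cost of $C\sigma(Q)$ for each $k$. The first choice
of $\lambda$ gives exactly the first sum. For the second choice, \eqref{elem} gives
$\|\lambda-1_Q\|_{L^1}\le C2^k\sigma(Q)$, while $2^{-kd}|\df(\omega,J)|\le C2^{-k}$.
Replacing $\lambda$ by $1_Q$ thus costs another $C\sigma(Q)$ for each $k$.
\end{proof}

\section{The ergodic theorem}\label{Ergodic}

We now prove Theorem \ref{main}. For the upper bound we show that the terms $g_k$ are
admissible. For the lower bound we show that admissible functions generate almost
additive ones. Fix $k_1=k_1(d)$ with $2^{k_1}\ge\sqrt d+1$.

\begin{lemma}\label{admissible}
Let $k\ge k_0$ and $s=2^{k+k_1}$. Then $g_k(\omega,x)$ depends only on $p_s(\omega,x)$,
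and $cg_k$ is $s$-admissible.
\end{lemma}

\begin{proof}
Let $0\in\omega\cap\omega'$, with patches $p$ and $p'$ of radius $s$. Let $J\ni0$ be a
cube of side $2^k$. Then $J^{2R}\subset B(0,s)$. So $\omega$ and $\omega'$ agree, with
their labels, on $J\setminus(p\triangle p')^{2R}$. Lemma \ref{stable} and \eqref{volcap}
give
\begin{align*}
|\df(\omega,J)-\df(\omega',J)|&\le C\cp(p\triangle p'),\\
|\sharp(\omega\cap J)-\sharp(\omega'\cap J)|&\le C2^k\cp(p\triangle p').
\end{align*}
The defects are at most $C2^{k(d-1)}$ in modulus, and the cardinalities are at least
$c2^{kd}$. Hence the two quotients $\df/\sharp$ are at most $C2^{-k}$ in modulus, and
they differ by at most $C2^{-kd}\cp(p\triangle p')$. Now average over $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)}]
Let $K$ and $\varepsilon$ be as in the theorem. Let $\varphi$ be a real linear functional
of norm at most one on the Banach space. Apply Proposition \ref{interface} to
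$\varphi\circ F/K$, with $\varepsilon/K$ in place of $\varepsilon$. For the resulting
$g_k$ put
$$m_N(\varphi)=K\sum_{k=k_0}^N\sum_pf_{2^{k+k_1}}(p)\,g_k(p).$$
By Proposition \ref{expansion} and Lemma \ref{admissible}, for all $\omega$, $Q$ and
$N\ge k_0$,
\begin{multline}\label{star}
\bigl|\varphi(F(\omega\wedge Q))-|Q|m_N(\varphi)\bigr|\\
\le CK\sum_{j=0}^{N+k_1}\bigl(\Delta_{2^j}(\omega,Q)+\sigma(Q)\bigr)
+C(K2^{-N}+\varepsilon)|Q| .
\end{multline}
The right hand side does not depend on $\varphi$. Along the reference sequence the sum
over $j$ is $o(|Q_n|)$, by \eqref{tv}. Therefore
$$\limsup_{n,n'\to\infty}\Bigl\|\frac{F(P_n)}{|P_n|}-\frac{F(P_{n'})}{|P_{n'}|}\Bigr\|
\le C(K2^{-N}+\varepsilon).$$
Let $N\to\infty$. By Lemma \ref{errorfunction}, $\varepsilon$ can be taken arbitrarily
small. So $\overline F$ exists.

Passing to the limit in \eqref{star} gives
$|\varphi(\overline F)-m_N(\varphi)|\le C(K2^{-N}+\varepsilon)$. Hence \eqref{star}
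remains true with $\varphi(\overline F)$ in place of $m_N(\varphi)$. Choose $N$ with
$2^{N+k_1}\le L(Q)<2^{N+k_1+1}$. If $N\ge k_0$, then $2^{-N}|Q|\le C\sigma(Q)$, and the
supremum over $\varphi$ gives the estimate. If $N<k_0$, then $|Q|\le C\sigma(Q)$, and the
estimate follows from (A2) and $\|\overline F\|\le D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
Let $g$ be $s$-admissible, and put
$$\Sigma(\omega,Q)=\sum_{x\in\omega\cap Q}g(p_s(\omega,x)).$$
This is additive in $Q$, but it depends on $\omega$ outside $Q$. We claim that
\begin{equation}\label{outside}
|\Sigma(\omega,Q)-\Sigma(\omega',Q)|\le C\sigma(Q)\qquad
\text{whenever }\omega\cap Q=\omega'\cap Q .
\end{equation}
Tile $\RR^d$ by cubes $J$ of side $s$, and let $J^*$ be the concentric cube of side $3s$.
A point $x\in\omega\cap Q\cap J$ contributes at most
$\min\{2s^{-1},s^{-d}\cp(J^*\setminus Q)\}$ to the difference. The number of such points
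is at most $Cs^d$. By \eqref{volcap} it is also at most $Cs\cp(J^*\cap Q)$. So the total
contribution of $J$ is at most
$$C\min\{\cp(J^*\setminus Q),\cp(J^*\cap Q)\}\le C\sigma(Q;J^*).$$
The cubes $J^*$ have bounded overlap, and \eqref{outside} follows.

Choose a representative $(\omega_P,Q_P)$ of each class $P$, and put
$F_g(P)=\Sigma(\omega_P,Q_P)$. By \eqref{outside},
$$|F_g(\omega\wedge Q)-\Sigma(\omega,Q)|\le C_1\sigma(Q)$$
for all $\omega$ and $Q$, with $C_1=C_1(d,r,R)$. Thus a fixed multiple of $F_g$ is
normalized, and $\overline{F_g}=\sum_pf_s(p)g(p)$. The function $\sigma$ is itself
normalized, with $\overline\sigma=0$. Given $\omega$ and $Q$, choose $g$ with
$\Sigma(\omega,Q)-|Q|\overline{F_g}=\Delta_s(\omega,Q)$. This is possible because the
admissible functions form a compact symmetric set. Then $F=c\,(F_g+(C_1+1)\sigma)$ has
the required properties.
\end{proof}

\section{Model systems}\label{Models}

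This section contains the proof of Theorem \ref{model}. Constants may now depend on the
model system. We begin with a standard consequence of Poisson summation.

\begin{lemma}\label{poisson}
Let $\Gamma\subset\RR^q$ be a lattice and $T$ an invertible matrix. Suppose that
$\|T^t\zeta\|>\alpha>0$ for all $\zeta\in\Gamma^*\setminus\{0\}$. Let $z\in\RR^q$ and
$\Pi=z+T(-1,1)^q$.
\begin{itemize}
\item[(i)] If $\chi$ is a Schwartz function whose Fourier transform is supported in
$B(0,\alpha)$, then $\sum_{\gamma\in\Gamma}\chi(T^{-1}(\gamma-z))
=|\det T|\int\chi/\operatorname{covol}\Gamma$.
\item[(ii)] $\sharp(\Gamma\cap\Pi)\le C(\alpha,q)|\Pi|/\operatorname{covol}\Gamma$.
\item[(iii)] There is $\alpha_q$, depending only on $q$, such that
$\Gamma\cap\Pi\ne\emptyset$ if $\alpha\ge\alpha_q$.
\end{itemize}
\end{lemma}

\begin{proof}
In Poisson's formula only the term $\zeta=0$ survives, which gives (i). For (ii) take
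$\chi=|\psi|^2$, where $\widehat\psi$ has sufficiently small support and $|\psi|\ge1$ on
$[-1,1]^q$. For (iii) take $\chi(x)=(1-\|x\|^2)|\psi(x)|^2$, where $\widehat\psi$ has
compact support and $\psi$ is so concentrated near $0$ that $\int\chi>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}{\rm(a)}]
Put $\beta=\min\{1,\kappa/\tau\}$ and $h_k=2^{-k/\tau}$. Consider the map
$(x,y)\mapsto(2^kx,hy)$ with $h\ge h_k$. By \eqref{type} it satisfies the hypothesis of
Lemma \ref{poisson}, with $\alpha=\frac12\min\{1,c_02^{-\tau}\}$. Indeed,
$h\|\eta\|\le1$ implies $1+\|\eta\|\le2/h_k$, and hence $2^k\|\xi\|\ge c_02^{-\tau}$.
Fix real Schwartz functions $\psi$ on $\RR^d$ and $\phi$ on $\RR^n$, of integral one,
whose Fourier transforms are supported in $B(0,\alpha/2)$. Put
$\psi_k(t)=2^{-kd}\psi(2^{-k}t)$.

By the Hahn--Banach theorem it suffices to consider a real valued normalized $F$. Let
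$G$ be given by Proposition \ref{interface}, with $\varepsilon=0$. For generic $\theta$
and $k\ge k_0$ set
$$u_k(\theta)=2^{-kd}G(\omega_\theta\cap J_k),\qquad
v_k(\theta)=\int u_k(\theta+(0,h_ky))\,\phi(y)\,dy .$$
For every $\theta$, the point $\theta+(0,y)$ is generic for almost all $y$. The function
$u_k$ is measurable and bounded by $C$. Let $m_k$ be its mean over the torus.

\emph{Step 1: $v_k$ is close to $u_k$.} Let $\|y\|\le1$. The sets $\omega_\theta$ and
$\omega_{\theta+(0,y)}$ can differ at $x$ only if $(x,y')\in\theta+z_j+\Gamma$ for some
$j$ and some $y'\in(\partial W_j)^{\|y\|}$. We count these points with $x\in J_k^{2R}$.
By Lemma \ref{poisson}(ii), at most $C2^{kd}h_k^n$ points of $\theta+z_j+\Gamma$ lie in
$J_k^{2R}\times B(w,h_k)$, for any $w$. Integrating over
$w\in(\partial W_j)^{\|y\|+h_k}$ shows that the number in question is at most
$C2^{kd}(\|y\|+h_k)^\kappa$. Each of these points affects at most $C$ labels. So
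\eqref{hamming} gives
$$|u_k(\theta+(0,y))-u_k(\theta)|\le C(\|y\|+h_k)^\kappa$$
whenever both arguments are generic. For $\|y\|>1$ this holds trivially. Thus
$|v_k(\theta)-u_k(\theta)|\le Ch_k^\kappa\le C2^{-k\beta}$ for generic $\theta$.

\emph{Step 2: Summing over scales.} Fix a generic $\theta$ and put
$\omega=\omega_\theta$. On $\RR^d$ define
$$U_k(t)=u_k(\theta-(t,0)),\qquad V_k(t)=v_k(\theta-(t,0)),\qquad E_k=U_k-V_k .$$
For $k=k_0-1$ let these functions and $m_k$ be zero. With
$A_kU(t)=2^{-d}\sum_{e\in\{0,1\}^d}U(t+2^{k-1}e)$ we have
$$2^{-kd}\df(\omega,t+J_k)=(U_k-A_kU_{k-1})(t).$$
Put $H_k=V_k-A_kV_{k-1}$. Step 1 and Lemma \ref{stable} show that $E_k$ and $H_k$ are
bounded by $C2^{-k\beta}$.

By Lemma \ref{poisson}(i), the periodization of $\psi_k(t)\,h^{-n}\phi(y/h)$ over
$\Gamma$ is constant for $h\ge h_k$. Consequently $V_k*\psi_k=m_k$ and
$V_{k-1}*\psi_k=m_{k-1}$, so that $H_k*\psi_k=m_k-m_{k-1}$. Moving the convolution and
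the averaging onto $1_Q$ and using \eqref{elem}, we find
$$\Bigl|\int_QH_k\,dt-|Q|(m_k-m_{k-1})\Bigr|+
\Bigl|\int_Q(E_{k-1}-A_kE_{k-1})\,dt\Bigr|\le C2^{k(1-\beta)}\sigma(Q).$$
Furthermore,
$$\sum_{k=k_0}^N(U_k-A_kU_{k-1})=\sum_{k=k_0}^NH_k+
\sum_{k=k_0+1}^N(E_{k-1}-A_kE_{k-1})+E_N .$$
The second sum in Proposition \ref{expansion} and \eqref{G2} now give
$$\bigl|F(\omega\wedge Q)-|Q|m_N\bigr|\le
C\sigma(Q)\sum_{k=0}^N2^{k(1-\beta)}+C2^{-N\beta}|Q| .$$
This holds for all $\omega\in\Omega$, since every pattern occurs in some $\omega_\theta$
with generic $\theta$. Along the reference sequence it yields
$|\overline F-m_N|\le C2^{-N\beta}$. Choosing $N\ge k_0$ with $2^N$ comparable to $L(Q)$
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}{\rm(b)}]
We use Siegel's mean value theorem \cite{Si}: with respect to the invariant probability
measure on lattices of covolume one, the mean number of nonzero lattice points in a Borel
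set equals the volume of that set. The same holds for $\Gamma^*$, because duality
preserves the measure.

For $\tau>n/d$ the set $\{\|\xi\|\le(1+\|\eta\|)^{-\tau}\}$ has finite volume. So, almost
surely, it contains only finitely many nonzero points of $\Gamma^*$, and none with
$\xi=0$. Hence $\Omega$ is of type $(1,\tau)$ for all $\tau>n/d$, and part (a) gives the
upper bound. For $n\le d$ the lower bound follows from $\CalE(\omega,Q)\ge\sigma(Q)$.

Let $n>d$, and let $W$ be the window. Almost surely $\Gamma$ projects injectively to
$\RR^d$. Fix a rational $\delta\in(0,1)$. Let $s$ be a large power of two, and put
$h=s^{\delta-1}$. For each facet of $W$, with outer unit normal $\nu_i$, fix an open
$(n-1)$-dimensional box whose closure lies in the relative interior of the facet. Thicken
it inwards to depth $h$, to obtain an open box $S_i\subset W$. The box
$$\Pi_i=(0,s/2)\times(0,1)^{d-1}\times S_i$$
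is a translate of $T(-1,1)^{d+n}$ for some $T$ with $|\det T|\ge cs^\delta$. Thus
$\{\zeta:\|T^t\zeta\|\le\alpha_{d+n}\}$ has volume at most $Cs^{-\delta}$. By Siegel's
theorem, the Borel--Cantelli lemma and Lemma \ref{poisson}(iii), almost every $\Gamma$
meets every translate of every $\Pi_i$, for all large dyadic $s$.

A point of $\omega_\theta$ with internal coordinate $y\in W$ has the patch
$$p(y)=\{x\in B(0,s):\ (x,w)\in\Gamma\text{ and }y+w\in W\text{ for some }w\}.$$
By uniform distribution in model sets \cite[Chapter 7]{BG},
$f_s(p)=|\{y\in W:p(y)=p\}|$. Since $W$ is bounded, there is $C_2$ such that
$\|y-y'\|\ge C_2h$ implies $\nu_i\cdot(y'-y)\ge h$ for some $i$. In that case
$y+w\in S_i$ implies $y'+w\notin W$. Therefore each translate of
$(0,s/2)\times(0,1)^{d-1}$ inside $B(0,s)$ contains a point of $p(y)\setminus p(y')$. We
can choose $cs^{d-1}$ such tubes, side by side, so that a ball of radius $t\ge1$ meets at
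most $Ct^{d-1}$ of them. It follows that
\begin{equation}\label{separated}
\cp(p(y)\triangle p(y'))\ge cs^{d-1}\qquad
\text{for }y,y'\in W\text{ with }\|y-y'\|\ge C_2h .
\end{equation}

Let $Q=[0,L)^d$. Any $\omega\in\Omega$ agrees on $Q^s$ with some $\omega_\theta$,
$\theta$ generic. Let $Y$ be the set of internal coordinates of the points of
$\omega_\theta\cap Q$, so that $\sharp Y\le CL^d$. Then $|Y^{C_2h}|\le|W|/2$ for a
suitable dyadic $s$ comparable to $L^{d/(n(1-\delta))}$, which depends only on $L$. The
function
$$g(p)=\min\Bigl\{s^{-1},\ s^{-d}\min_{y\in Y}\cp(p\triangle p(y))\Bigr\}$$
is $s$-admissible, because $\cp$ is monotone and subadditive. It vanishes on all patches
centred in $\omega\cap Q$. By \eqref{separated}, $\sum_pf_s(p)g(p)\ge c/s$. Theorem
\ref{main}(b) now gives
$$\CalE(\omega,Q)\ge c\,\Delta_s(\omega,Q)\ge c\,|Q|\,L^{-d/(n(1-\delta))}.$$
Since $\delta$ can be taken arbitrarily small, the proof is complete.
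\end{proof}

\section{The logarithmic factor}\label{Logarithm}

The function in Theorem \ref{log} will depend only on the support of a pattern. Its
almost additivity rests on the following lemma.

\begin{lemma}\label{lines}
Let $Q$ be a bounded measurable set or the complement of one. Then
$$\int_Q\int_{\|v\|\ge1}1_{\{y+v\notin Q,\ y-v\notin Q\}}\,
\frac{dv}{\|v\|^{d+1}}\,dy\le C\sigma(Q).$$
\end{lemma}

\begin{proof}
The points $y\in(\partial Q)^1$ contribute at most $C\sigma(Q)$. For the other $y$, write
$v=te$ with $\|e\|=1$, so that the measure becomes $t^{-2}\,dt\,de$. Fix $e$ and a line
$\ell$ in direction $e$. Let $I$ be the component of $\ell\setminus\partial Q$ containing
$y$. Then $I\subset Q$, and its length $|I|$ is at least $2$. If $y\pm te\notin Q$ for
both signs, then $I$ is bounded and $t\ge|I|/2$. So the integral over $t$ and $y\in I$ is
at most $|I|\cdot2/|I|=2$. On the other hand, such an $I$ meets $(\partial Q)^1$ in length
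at least $2$. The contribution of $\ell$ is thus at most the length of
$\ell\cap(\partial Q)^1$. Now integrate over the lines and over $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{log}]
Fix a smooth radial $\phi\ge0$ of integral one, supported in $B(0,1)$. Put
$$a_Q(x,t)=\int\partial_1\phi(z)\,1_Q(x+tz)\,dz,\qquad
H(Q)=\int_1^\infty\!\int_{\RR^d}a_Q(x,t)^3\,dx\,\frac{dt}{t^2}.$$
The function $H$ is translation invariant, and $|a_Q|\le C$. Since
$\int\partial_1\phi=0$, \eqref{elem} gives
$\int|a_Q(x,t)|\,dx\le C\min\{|Q|,t\sigma(Q)\}$ for $t\ge1$. Hence $|H(Q)|\le C|Q|$, and
$|H(Q)|\le C\sigma(Q)\log L(Q)$ if $L(Q)\ge2$. In particular $\overline H=0$.

\emph{Step 1: Almost additivity.} Let $Q=Q_1\sqcup\dots\sqcup Q_m$, let $Q_0$ be the
complement of $Q$, and write $a_i=a_{Q_i}$. Then $\sum_{i=0}^ma_i=0$, so by Newton's
identities
$$\sum_{i=1}^ma_i^3-a_Q^3=\sum_{i=0}^ma_i^3=3\sum_{0\le i<j<k\le m}a_ia_ja_k .$$
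Now $|a_i|$ is at most $C$ times the density of $Q_i$ in $B(x,t)$. So the right hand side
is at most $C\pi(x,t)$ in modulus, where $\pi(x,t)$ is the probability that three
independent uniform points of $B(x,t)$ lie in three different $Q_i$.

Fix $M=M(d)$ with $M^{-d}\le\frac1{10}$, and so large that the densities of any set in
$B(x,Mt)$ and $B(y,Mt)$ differ by at most $\frac1{15}$ when $\|x-y\|\le t$. Call
$y\in Q_i$ \emph{$t$-thin} if $Q_i$ has density at most $\frac25$ in $B(y,Mt)$. Among
three different $Q_i$, one has density at most $\frac13$ in $B(x,Mt)$, and then its
points in $B(x,t)$ are $t$-thin. Therefore
$$\int\pi(x,t)\,dx\le3\,|\{y:\ y\text{ is $t$-thin}\}| .$$
Let $y\in Q_i$ be $t$-thin, with $t\ge1$. The vectors $v\in B(0,Mt)$ with $\|v\|\ge1$,
$y+v\notin Q_i$ and $y-v\notin Q_i$ fill a fraction at least
$1-\frac45-\frac1{10}$ of that ball. By Fubini's theorem, for $y\in Q_i$,
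$$\int_1^\infty1_{\{y\text{ is $t$-thin}\}}\,\frac{dt}{t^2}\le
C\int_{\|v\|\ge1}1_{\{y+v\notin Q_i,\ y-v\notin Q_i\}}\,\frac{dv}{\|v\|^{d+1}} .$$
Lemma \ref{lines} and $\sigma(Q_0)\le\sum_{i\ge1}\sigma(Q_i)$ now give
$$\Bigl|H(Q)-\sum_{i=1}^mH(Q_i)\Bigr|\le C\sum_{i=1}^m\sigma(Q_i).$$
Thus $F(\omega\wedge Q)=cH(Q)$ is normalized for small $c$.

\emph{Step 2: Simplices.} Let $w\ge0$ be the one-dimensional marginal of $\phi$. For the
half space $\{x\cdot\nu\le0\}$ with outer unit normal $\nu$, the divergence theorem gives
$a(x,t)=\nu_1w(x\cdot\nu/t)$. Let $Q=\lambda S$ and $1\le t\le\lambda$. Outside the
$Ct$-neighbourhood of the faces of codimension two, $a_Q$ either vanishes or coincides
with this expression for a single facet. That neighbourhood has volume
$O(t^2\lambda^{d-2})$. Hence
$$\int a_Q(x,t)^3\,dx=\gamma\,t\lambda^{d-1}\int w^3+O(t^2\lambda^{d-2}),$$
where $\gamma$ is the sum of $\text{(area)}\cdot\nu_1^3$ over the facets of $S$. Only the
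facets $\{x_1=0\}$ and $\{\sum_ix_i=1\}$ contribute, and
$$\gamma=-\frac1{(d-1)!}+\frac{\sqrt d}{(d-1)!}\,d^{-3/2}=\frac{d^{-1}-1}{(d-1)!}\ne0 .$$
The range $t>\lambda$ contributes $O(\lambda^{d-1})$ to $H$. Altogether,
$$H(\lambda S)=\gamma\Bigl(\int w^3\Bigr)\lambda^{d-1}\log\lambda+O(\lambda^{d-1}).
\qedhere$$
\end{proof}

\section{Speed of convergence to the integrated density of states}\label{Density}

It remains to apply the above to counting functions. Their almost additivity is due to
Lenz and Stollmann \cite[Theorem 2]{LS}. We include the short argument in order to keep
track of the constant.

\begin{proof}[Proof of Theorem \ref{ids}]
Put $Q^-=Q\setminus(\partial Q)^a$ and $F^A(\omega\wedge Q)=n(A_\omega,Q^-)$. For
$x\in Q^-$ we have $B(x,a)\subset Q$. So $F^A$ is well defined on $\CalP(\Omega)$, with
values in the Banach space of bounded functions on $\RR$. By Cauchy interlacing, deleting
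one point from a restriction changes its counting function by at most one in the supremum
norm. Thus \eqref{elem} gives
\begin{equation}\label{last}
\|n(A_\omega,Q)-F^A(\omega\wedge Q)\|_\infty\le Ca^d\sigma(Q).
\end{equation}
If $Q=\bigsqcup_iQ_i$, the restriction of $A_\omega$ to $\bigcup_iQ_i^-$ is the direct
sum of the restrictions to the $Q_i^-$. It arises from the restriction to $Q^-$ by
deleting at most $Ca^d\sum_i\sigma(Q_i)$ points. Moreover,
$\|F^A(\omega\wedge Q)\|_\infty\le\sharp(\omega\cap Q)$. Hence $ca^{-d}F^A$ is
normalized.

By Theorem \ref{main} and \eqref{last}, the limit $N^A$ exists and equals
$\overline{F^A}$. The first estimate follows from \eqref{last}, the definition of $\CalE$
and $\sigma(Q)\le\CalE(\omega,Q)$. The second then follows from Theorem \ref{model}(a).
\end{proof}

\end{document}
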